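\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\oF}{\overline F}
\newcommand{\oP}{\overline\Phi}
\newcommand{\bt}{\bar\theta}

\begin{document}
\title[Area under excursion beyond the square-root threshold]{Exact asymptotics for the area and power functionals of a random walk excursion beyond the square-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sum of the $p$-th powers of the positions of a random walk with negative drift during its positive excursion; $p=1$ gives the area. We find the exact tail asymptotics of this sum for heavy-tailed increments, from Pareto tails through all Weibull tails to nearly exponential ones. In this class, the relation between the sum and the duration conjectured by Kulik and Palmowski holds if and only if the tail of the increments is square-root insensitive. In particular, their conjecture is false in general. Under the Cram\'er condition we obtain exact asymptotics, with an explicit constant, for every $p>0$.
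\end{abstract}
\maketitle

\section{Introduction and statement of results}
Let $X,X_1,X_2,\ldots$ be independent random variables with a common distribution $F$ and tail $\oF(y):=\pr(X>y)$. Unless stated otherwise,
$$
\e X=-\mu<0\quad\text{and}\quad\sigma^2:=\mathbf{Var}X\in(0,\infty).
$$
Put $S_0=0$, $S_n=X_1+\ldots+X_n$ and $\tau:=\min\{n\ge1:S_n\le0\}$. We study the tail of
$$
A_\tau^{(p)}:=\sum_{k=0}^{\tau-1}S_k^p,\qquad p\ge0.
$$
Thus $A_\tau^{(1)}$ is the area under the excursion and $A_\tau^{(0)}=\tau$ is its duration.

Suppose first that $F$ is heavy-tailed. A walk that jumps to a height $y$ and then descends with slope $-\mu$ collects the amount $y^{p+1}/((p+1)\mu)$. This amount equals $x$ when $y$ equals
$$
N=N(x):=\big((p+1)\mu x\big)^{1/(p+1)}.
$$
The picture suggests the two relations
\begin{align}
\label{KP}
\pr(A_\tau^{(p)}>x)&\sim\pr(\tau>N/\mu),\\
\label{one-jump}
\pr(A_\tau^{(p)}>x)&\sim\e\tau\,\oF(N).
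\end{align}
For $p=1$ and regularly varying tails they are due to Borovkov, Boxma and Palmowski \cite{BBP03}. Kulik and Palmowski \cite[Conjectures 2.2 and 4.1]{KP11} conjectured \eqref{KP}, in terms of the workload of a queue, for all subexponential distributions.

Denisov, Perfilev and Wachtel \cite{DPW} proved both relations for $p=1$ in a class that contains the Weibull tails $e^{-y^\beta}$ with $\beta<1/2$. For $\beta\in[1/2,1)$ they found logarithmic asymptotics. They left the exact behaviour open and expressed doubts about \eqref{KP} in this range. The threshold $\beta=1/2$ is familiar from \cite{AKS99,JM04}. Beyond it, exact asymptotics are known for $S_n$, see Nagaev \cite{Nagaev69} and Rozovskii \cite{Roz93}, and for $\tau$, see Denisov and Shneer \cite{DS13}. The result for $\tau$ rests on the Wiener--Hopf factorisation, which is not available for $p>0$.

For light tails a large value of the functional is produced by a smooth arch. Duffy and Meyn \cite{DM14} found logarithmic asymptotics for $p=1$, and Bazhba, Blanchet, Rhee and Zwart \cite{BBRZ} did so for all $p>0$. For integer valued walks under the Cram\'er condition, Perfilev and Wachtel \cite{PW} proved a local theorem which gives
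\begin{equation}
\label{PW}
\pr(A_\tau^{(1)}>x)\sim Cx^{-1/4}e^{-c\sqrt x}.
\end{equation}
Their proof uses that the area up to a fixed time is linear in the increments.

Our main purpose is to find exact asymptotics on both sides of the threshold $\beta=1/2$. We assume that, for some constants $0<c\le C$,
\begin{equation}
\label{H}
c\le y^4e^{g(y)}\oF(y)\le C\ \ (y\ge1),\quad\text{where $g>0$ is non-decreasing and }\frac{g(y)}y\downarrow0.
\end{equation}
This covers Pareto tails of index at least $4$, lognormal tails, Weibull tails with any $\beta\in(0,1)$, and the tails $\exp\{-y/\log^\gamma y\}$, $\gamma>0$. No smoothness or concavity of $g$ is required, and $F$ may be lattice or not.

The answer involves a truncated cumulant function. Put $h=\sqrt N$ and
\begin{equation}
\label{kappa}
\kappa(\theta):=-\log\e[e^{\theta X}\mid X\le h],\qquad\theta\ge0.
\end{equation}
For $0\le u\le\max\kappa$ let $\vartheta(u)$ be the smallest non-negative root of $\kappa(\theta)=u$. Define
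\begin{equation}
\label{J}
\psi(u):=\int_0^1\vartheta(ut^p)\,dt,\qquad
J_x(y):=\sup_u\big\{uxy^{-p}-y\psi(u)\big\}.
\end{equation}
The number $J_x(y)$ is the cost of collecting $x$ during a slowed-down descent from the height $y$. Finally, let $\oP$ be the standard normal tail and set
$$
v:=\frac{\sigma^2N}{(2p+1)\mu},\qquad
Q_x(y):=\begin{cases}\oP\big(\sqrt{2J_x(y)}\big),&0<y\le N,\\
\oP\big((N-y)/\sqrt v\big),&y>N.\end{cases}
$$

\begin{theorem}
\label{T1}
Assume \eqref{H}. Then, for every $p\ge0$,
$$
\pr(A_\tau^{(p)}>x)\sim\e\tau\int_{(0,\infty)}Q_x(y)F(dy),\qquad x\to\infty.
$$
\end{theorem}

For smooth tails the integral can be evaluated.

\begin{corollary}
\label{C2}
Assume in addition that $\oF\sim e^{-G}$, where $G\in C^2$ is non-decreasing and $yG''(y)\to0$. Then
\begin{equation}
\label{sup}
\pr(A_\tau^{(p)}>x)\sim\e\tau\,\sup_{y>0}\oF(y)e^{-J_x(y)}.
\end{equation}
If $\oF(y)\sim e^{-\alpha y^\beta}$ with $\beta\in(0,1)$ and all moments of $X$ are finite, then
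\begin{equation}
\label{weibull}
\pr(A_\tau^{(p)}>x)\sim\e\tau\exp\Big\{-\alpha N^\beta+\sum_{2\le j\le1/(1-\beta)}c_j\alpha^jN^{1-j(1-\beta)}\Big\}.
\end{equation}
The coefficients $c_j$ depend only on $p$, $\beta$ and the cumulants of $X$, and
$$
c_2=\frac{\beta^2\sigma^2}{2(2p+1)\mu}.
$$
\end{corollary}

Theorem \ref{T1} also determines when the conjectured relations hold.

\begin{theorem}
\label{T3}
Assume \eqref{H} and let $p>0$. Then each of \eqref{KP} and \eqref{one-jump} is equivalent to
\begin{equation}
\label{sqrt}
\oF(y+\sqrt y)\sim\oF(y),\qquad y\to\infty.
\end{equation}
\end{theorem}

The conjecture fails already for $\beta=1/2$, where \eqref{weibull} gives
\begin{equation}
\label{ratio}
\frac{\pr(A_\tau^{(1)}>x)}{\pr(\tau>\sqrt{2x/\mu})}\to\exp\Big\{-\frac{\alpha^2\sigma^2}{12\mu}\Big\}<1.
\end{equation}
This also refutes Conjecture 2.2 of \cite{KP11} in its original form. Take a queue with unit interarrival times and service times $X_k+1$ with tail $e^{-\alpha\sqrt y}$, $\alpha>\sqrt2$. Its busy period lies in $[\tau-1,\tau]$, and the integral of its workload lies between $A_\tau^{(1)}$ and $A_\tau^{(1)}+\tau/2$. By \eqref{weibull}, the event $\{\tau>2N/\mu\}$ is negligible and a shift of $x$ by $O(N)$ has no effect. So the limit \eqref{ratio} holds for the queue as well.

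Our analysis of the descent applies to light tails too. Let $\varphi(t):=\e e^{tX}$.

\begin{theorem}
\label{T4}
Assume that $\varphi(\lambda)=1$ and $\varphi(\lambda')<\infty$ for some $0<\lambda<\lambda'$. For $p>0$ put
$$
\Lambda(x):=(p+1)\Big(\frac1p\int_0^\lambda\big(-\log\varphi(t)\big)^{1/p}dt\Big)^{p/(p+1)}x^{1/(p+1)}.
$$
Then
$$
\pr(A_\tau^{(p)}>x)\sim\big(1-\e e^{\lambda S_\tau}\big)\sqrt{\frac{p\mu}{2\pi\varphi'(\lambda)\Lambda(x)}}\;e^{-\Lambda(x)},\qquad x\to\infty.
$$
\end{theorem}

For $p=1$ this agrees with \eqref{PW}. The point of the theorem is the non-linear case, where it sharpens the logarithmic asymptotics of \cite{BBRZ}. We do not treat light tails without a Cram\'er root, or heavy tails too irregular to satisfy \eqref{H}. For regularly varying tails of any index greater than $1$, Subsection \ref{ss:rv} gives a short proof of \eqref{KP} and \eqref{one-jump} for all $p$.

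The change of measure in \cite{PW} depends on time. We use one that depends on the position of the walk, so that neither linearity nor a summation over the values of $\tau$ is needed. The main difficulty is a local limit theorem for a non-linear functional up to a stopping time. We obtain it by placing the functional between two sums of independent random variables. Two further ingredients are borrowed. The separation of big and small jumps follows the scheme used for sums in \cite{Nagaev69,Roz93,DDS08}. The transport of the prefactor along the optimal path in Theorem \ref{T4} is known for small noise diffusions, see Fleming and James \cite{FJ92}.

From now on we write $A=A_\tau^{(p)}$ and $M=\max_{k<\tau}S_k$. A subscript in $\pr_y$ indicates the starting point. Constants $c,C>0$ may depend on $F$ and $p$.

\section{Position-dependent exponential change of measure}
\label{sec:change}
Let $\pr^h$ be the law of the walk whose increments are conditioned on $\{X\le h\}$. In this section and the next we work along a sequence of parameters $h\to\infty$ and $0<\bt\to0$ such that
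\begin{equation}
\label{D}
\e^h[e^{\bt X};X>t]\le Ct^{-5/2},\qquad t\ge1.
\end{equation}
The value $h=\infty$ is allowed. The functions $\kappa,\vartheta,\psi$ are defined as in \eqref{kappa} and \eqref{J}, and $\bar u:=\kappa(\bt)$. Inequalities are claimed for all sufficiently late terms of the sequence. All other parameters may vary along the sequence, so the statements are uniform in them.

\subsection{Basic properties of the change of measure}
By \eqref{D}, $\kappa'\to\mu$ and $\kappa''\to-\sigma^2$ uniformly on $[0,\bt]$. Hence, uniformly on $[0,\bar u]$,
\begin{equation}
\label{deriv}
\vartheta'\to\frac1\mu,\qquad\vartheta''\to\frac{\sigma^2}{\mu^3},\qquad
\psi'\to\frac1{(p+1)\mu},\qquad\psi''\to\frac{\sigma^2}{(2p+1)\mu^3}.
\end{equation}
Integrating the derivative of $t\mapsto t\vartheta(ut^p)$ over $[0,1]$, we get
\begin{equation}
\label{ident}
\psi(u)+pu\psi'(u)=\vartheta(u).
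\end{equation}

Call a step distribution \emph{admissible} if its density with respect to $\pr^h$ is at most $e^{\bar u+\bt X^+}$. By \eqref{D}, for every fixed $\varepsilon>0$, all admissible steps are stochastically smaller than a random variable $X^*$ with
$$
\pr(X^*>t)=\min\{1,\ \oF(t)+\varepsilon,\ C(t^+)^{-5/2}\}.
$$
This variable has finite variance. We fix $\varepsilon$ so small that $\e X^*<0$. Let $S^*_k$ be the corresponding walk, $M^*$ its maximum and $T^*$ its first passage time below $-1$. It is classical (see, e.g., \cite{Gut}) that finite variance implies
$$
\sum_k\pr(S_k^*\ge-1)<\infty,\qquad\e M^*<\infty,\qquad\e(T^*)^2<\infty.
$$
Consequently, for any Markov chain with admissible steps which starts at $z$,
\begin{equation}
\label{green}
\text{the mean number of visits to $[t,t+1]$ is at most }C\,\pr(M^*\ge t-z).
\end{equation}

Let $0\le b<m$ and $s\ge0$ satisfy $sm^p\le\bar u$. We cap the functional at the height $m$ and stop it at the level $b$:
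$$
T_b:=\min\{k\ge0:S_k\le b\},\qquad A_b^m:=\sum_{k<T_b}(S_k\wedge m)^p,\qquad A^m:=A_0^m.
$$
Put $\theta(z):=\vartheta(s(z\wedge m)^p)$ for $z>0$ and $\theta(z):=0$ for $z\le0$. The function
$$
\Psi(z):=\int_b^{z\vee b}\theta(t)\,dt
$$
is convex. Let $\widehat\pr$ be the law of the Markov chain whose step from $z>b$ has the density
\begin{equation}
\label{density}
\exp\{\Psi(z+X)-\Psi(z)+s(z\wedge m)^p-\rho(z)\}
\end{equation}
with respect to $\pr^h$. Here $\rho(z)$ is the normalising constant. Set $R:=\sum_{k<T_b}\rho(S_k)$.

\begin{lemma}
\label{L:change}
The steps \eqref{density} are admissible, $R\ge0$, and for every $z>b$ and every $\xi\ge0$ determined by the path up to $T_b$,
\begin{equation}
\label{change}
\e_z^h[\xi e^{sA_b^m}]=e^{\Psi(z)}\widehat\e_z[\xi e^R].
\end{equation}
There are $r_k\ge0$, not depending on $b$, such that $\sum_kr_k\le C\bt$ and
\begin{equation}
\label{meanR}
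\widehat\e_zR\le C\theta(b)+C\sum_{k>b-1}r_k\pr(M^*\ge k-z)\le C\bt.
\end{equation}
Furthermore,
\begin{equation}
\label{expR}
\widehat\e_ze^{4R}\le1+8\widehat\e_zR\quad\text{and}\quad\widehat\pr_z(S_{T_b}<b-K)\le C/K,\quad K\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Delta:=\Psi(z+X)-\Psi(z)-\theta(z)X$, which is non-negative by convexity. Since $s(z\wedge m)^p=\kappa(\theta(z))$, we have
$$
e^{\rho(z)}-1=e^{\kappa(\theta(z))}\e^h\big[e^{\theta(z)X}(e^\Delta-1)\big]\in\big[0,\ C\e^h[\Delta e^{\bt X^+}]\big].
$$
So $\rho\ge0$, the steps are admissible, and $T_b$ is finite under both measures. Multiplying the densities \eqref{density} gives \eqref{change}.

Next,
$$
\Delta\le|X|\big(|\theta(z+X)-\theta(z)|+\theta(b)\ind\{z+X\le b\}\big).
$$
For $z\in[k,k+1)$ this yields $\rho(z)\le r_k+C\theta(b)\e[|X|;X\le b-z]$, where
$$
r_k:=C\e^h\big[|X|e^{\bt X^+}\big(\theta(k+1+|X|)-\theta(k-|X|)\big)\big].
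$$
As $\theta(\cdot)$ is monotone with values in $[0,\bt]$, we have $\sum_kr_k\le C\bt\,\e^h[(1+X^2)e^{\bt X^+}]\le C\bt$. Now \eqref{meanR} follows from \eqref{green}.

By the Markov property, $\widehat\e_zR^n\le n!\,(C\bt)^{n-1}\widehat\e_zR$; this is Khasminskii's argument. Summation over $n$ gives the first bound in \eqref{expR}. By \eqref{green}, the probability in the second bound is at most $C\sum_{k\ge0}\pr(X<-K-k)\le C/K$.
\end{proof}

In particular,
\begin{equation}
\label{laplace}
\e^h_z[e^{sA_b^m};B]=e^{\Psi(z)+o(1)}\quad\text{whenever }\widehat\pr_z(B)\to1.
\end{equation}
Note that $\Psi(y)=y\psi(u)$ if $b=0$, $y\le m$ and $s=uy^{-p}$.

\subsection{A Chebyshev-type bound}
The next estimate allows us to remove the cap.

\begin{lemma}
\label{L:cheb}
Let $y_0>0$, $0\le\theta_0<\bt$ and $u=\kappa(\theta_0)$. Put $x=y_0^{p+1}\psi'(u)$ and $J=y_0(u\psi'(u)-\psi(u))$. Then, for all $y>0$ and $a,d\ge0$,
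$$
\pr_y^h(A>x-a,\ M\ge y+d)\le\frac C{\bt-\theta_0}\exp\big\{-J-\theta_0(y_0-y)-(\bt-\theta_0)d+ua\big\}.
$$
\end{lemma}

\begin{proof}
Fix an integer $m\ge y+d$. Put $s=um^{-p}$ and let $\nu$ be the first time at which $S_k>m-1$. On $\{m-1<M\le m\}$ the steps before $\nu$ contribute at most $\bar u\nu$ to $sA$. Since $e^{\bt S_k+\bar uk}$ is a martingale,
$$
\e_y^h[e^{\bar u\nu};\nu<\infty]\le e^{-\bt(m-1-y)}.
$$
We apply \eqref{laplace} to the path after $\nu$ and obtain
$$
\pr_y^h(A>x-a,\ m-1<M\le m)\le C\exp\big\{-\bt(m-y)-\big(uxm^{-p}-m\psi(u)\big)+ua\big\}.
$$
The function $m\mapsto uxm^{-p}-m\psi(u)$ is convex. At $y_0$ it has the value $J$ and, by \eqref{ident}, the slope $-\theta_0$. Hence it is at least $J-\theta_0(m-y_0)$. It remains to sum over $m$.
\end{proof}

\section{Limit theorems for the descent}
We begin with a standard smoothing lemma. Put $\chi(t):=e^{-t}\ind\{t>0\}$.

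\begin{lemma}
\label{L:fourier}
Let $W$ converge weakly to the standard normal law and let $\omega\to\infty$. Assume that for every $K$ there is an integrable function which eventually dominates $|\e e^{itW}|$ on $\{|t|\le K\omega\}$. Then
$$
\omega\,\e\chi(\omega W+a)\to(2\pi)^{-1/2}\ \text{ for bounded }a,\qquad\sup_{a\in\mathbb R}\omega\,\e\chi(\omega W+a)\le C.
$$
\end{lemma}

\begin{proof}
There are continuous integrable functions $\chi_-\le\chi\le\chi_+$ with compactly supported Fourier transforms and with $\int(\chi_+-\chi_-)$ arbitrarily small, see \cite{GV81}. By the inversion formula,
$$
\omega\,\e\chi_\pm(\omega W+a)=\frac1{2\pi}\int\widehat\chi_\pm(t/\omega)e^{iat/\omega}\,\e e^{itW}dt.
$$
Both claims follow by dominated convergence.
\end{proof}

We shall also use the following fact. If $\e e^{tW}\to e^{t^2/2}$ for all $t\in[0,1]$, then $W$ is asymptotically standard normal. To see this, tilt by $e^{W/2}$, apply the continuity theorem for moment generating functions, and undo the tilt.

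The next proposition is the basis of all our theorems.

\begin{proposition}
\label{P:descent}
Let $y\to\infty$, $y\le m\le2y$, $u\ge0$ and $s=uy^{-p}$. Assume that $\sqrt y\,(\bar u-sm^p)\to\infty$. Put
$$
x=y^{p+1}\psi'(u),\qquad\Sigma^2=y^{2p+1}\psi''(u),\qquad J=y\big(u\psi'(u)-\psi(u)\big).
$$
Then
\begin{align}
\label{des.1}
\pr_y^h(A^m>x-a)&\sim\oP(\sqrt{2J})&&\text{for bounded }a\ge0,\\
\label{des.2}
\pr_y^h(A^m>x-a)&\le Ce^{sa}\,\oP(\sqrt{2J})&&\text{for all }a\ge0.
\end{align}
If $u=0$, then $(A^m-x)/\Sigma$ is asymptotically standard normal under $\pr_y^h$.
\end{proposition}

\begin{proof}
Let $\widetilde\pr$ be the probability measure proportional to $e^{sA^m}\pr_y^h$. Put $W=(A^m-x)/\Sigma$ and $\omega=s\Sigma$. By \eqref{deriv}, $\omega\sim\sqrt{2J}$ and $\omega=o(\sqrt y)$. By \eqref{laplace},
\begin{equation}
\label{lap.y}
\e_y^he^{s'A^m}=e^{y\psi(s'y^p)+o(1)},\qquad s\le s'\le s+1/\Sigma.
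\end{equation}
Taylor's formula gives $\widetilde\e e^{tW}\to e^{t^2/2}$ for $t\in[0,1]$. So $W$ is asymptotically normal under $\widetilde\pr$, which proves the last claim. Moreover,
\begin{equation}
\label{repr}
\pr_y^h(A^m>x-a)=e^{-J+o(1)}\,\widetilde\e[e^{-\omega W};W>-a/\Sigma].
\end{equation}
If $\omega$ is bounded, \eqref{des.1} and \eqref{des.2} follow at once. Passing to subsequences, we may therefore assume that $\omega\to\infty$. Then $\oP(\sqrt{2J})\sim e^{-J}/(\sqrt{2\pi}\,\omega)$, and the expectation in \eqref{repr} equals $e^{sa}\widetilde\e\chi(\omega W+sa)$.

\emph{The case $p>0$.} Put $q=4/p$ and $n=\lceil3y^{1/(q+9)}\rceil$. Introduce the levels
$$
z_j=yj^{-q},\quad1\le j\le n,\qquad z_{n+1}=0.
$$
Then $\theta(z_j)\le C\bt j^{-4}$. The gaps $d_j:=z_j-z_{j+1}$ are at least $cn^8$, and $d_j\asymp yj^{-q-1}$ for $j<n$. Let $K=\min\{n,\bt^{-1/2}\}$.

We construct two processes driven by the increments of $S$.
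\begin{itemize}
\item The upper process starts at $z_1$. When it first passes to or below the next level $z_j$, $j\le n$, it is moved up to $z_j$.
\item The lower process starts at $z_1-K$. When it first passes to or below the next level $z_j$, $j\le n$, it is moved down to $z_j-Kj^2$. If it is already below this point, it is killed.
\end{itemize}
Let $A^+$ and $A^-$ be their capped functionals up to the passage of zero, with $A^-=-\infty$ in the case of killing. The walk stays between the two processes, so
$$
A^-\le A^m\le A^+.
$$
Both $A^\pm$ are sums of independent blocks $A_1^\pm,\ldots,A_n^\pm$, where the block $j$ is the contribution of the passage to $z_{j+1}$.

We claim that \eqref{lap.y} holds for $A^\pm$ too. Apply Lemma \ref{L:change} to each block, with $b=z_{j+1}$ and with $s'$ in place of $s$. The levels are at least one unit apart. Hence, for each $k$,
$$
\sum_{j:\,z_{j+1}<k+1}\pr(M^*\ge k-z_j)\le C+\e M^*.
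$$
By \eqref{meanR}, the sum of the $n$ expectations $\widehat\e R$ is at most $C\sum_j\theta(z_j)+C\sum_kr_k\le C\bt$. Together with \eqref{expR} this gives
$$
\e e^{s'A^+}\le e^{y\psi(s'y^p)+C\bt}.
$$
Using $R\ge0$ and the second bound in \eqref{expR}, we also get
$$
\e e^{s'A^-}\ge\exp\Big\{y\psi(s'y^p)-C\bt K\sum_jj^{-2}\Big\}\prod_j\Big(1-\frac C{Kj^2}\Big).
$$
Since $K\to\infty$ and $\bt K\to0$, the claim follows.

Thus $W^\pm:=(A^\pm-x)/\Sigma$ is asymptotically normal under the measure $\widetilde\pr^\pm$ tilted by $e^{sA^\pm}$, and \eqref{repr} holds for $A^\pm$. The blocks remain independent under $\widetilde\pr^\pm$. It now suffices to verify the domination condition of Lemma \ref{L:fourier} for $W^\pm$.

Fix $K'$ and let $t_0\le|t|\le K'\omega$, where $t_0$ is a large constant depending on $K'$. Put $\gamma=(q+9)/2$ and consider the blocks with
$$
|t|^{1/\gamma}\le j\le2|t|^{1/\gamma}.
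$$
As $|t|\le\sqrt y$, all these indices are smaller than $n$. The natural scale of such a block is
$$
\Sigma_j:=z_j^p\sqrt{d_j}\asymp\Sigma j^{-\gamma}\asymp\Sigma/|t|.
$$
For $s\le s'\le s+1/\Sigma_j$ we have $s'(2z_j)^p\le C(1+K')uj^{-4}\le u$, by the choice of $t_0$. We may therefore use \eqref{laplace} with the cap $2z_j\le m$. Let $B_j$ be the event that the block stays below $2z_j$ and is not killed. We obtain
$$
\e[e^{s'A_j^\pm};B_j]=\exp\Big\{\int\vartheta(s'z^p)\,dz+o(1)\Big\},
$$
where the integral runs from $z_{j+1}$ to the starting point of the block. For $s'=s$ the same formula holds without $B_j$, by \eqref{laplace} with the cap $m$. Hence $\widetilde\pr^\pm(B_j)\to1$.

The second derivative of the integral in $s'$ is $(\sigma^2/\mu^3+o(1))\int z^{2p}dz\asymp\Sigma_j^2$. So, under $\widetilde\pr^\pm$, the suitably centred variable $A_j^\pm/\Sigma_j$ is asymptotically normal, with variance bounded away from $0$ and $\infty$. This holds uniformly in $j$. Consequently $|\widetilde\e^\pm e^{itA_j^\pm/\Sigma}|\le1-c$ for all the blocks considered, and
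$$
|\widetilde\e^\pm e^{itW^\pm}|\le\exp\{-c|t|^{1/\gamma}\}.
$$
Lemma \ref{L:fourier} now gives \eqref{des.1} and \eqref{des.2} for $A^\pm$, and hence for $A^m$.

\emph{The case $p=0$.} Here $A^m=\tau$. Put $\theta=\vartheta(u)$, so that $x=y/\kappa'(\theta)$ and $J=ux-\theta y$. Let $\check\pr$ be the law with independent increments tilted by $e^{\theta X}$. Then
\begin{equation}
\label{p0}
\pr_y^h(\tau>l)\le\pr_y^h(S_l>0)=e^{-J+u(x-l)}\,\check\e_y\chi(\theta S_l).
\end{equation}
The squares of the tilted increments are uniformly integrable. So these increments obey the central limit theorem, and the modulus of their characteristic function is at most $e^{-ct^2}$ near zero. Also $\theta\sigma\sqrt x\sim\omega$.

By Lemma \ref{L:fourier}, $\pr_y^h(S_l>0)\sim\oP(\sqrt{2J})$ for $l=x+O(1)$, and the expectation in \eqref{p0} is at most $C/\omega$ for $x/2\le l\le x$. For $l<x/2$ Chebyshev's inequality bounds it by $e^{-\theta y/4}+C/y\le C/\omega$. This proves \eqref{des.2} and the upper bound in \eqref{des.1}.

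For the lower bound let $l=x+O(1)$ and fix $K$. We have $\pr_0^h(S_k>0)\le e^{-uk}\pr(S_k^*>0)$. Together with \eqref{des.2} this gives
\begin{align*}
\pr_y^h(S_{l+K}>0,\ \tau\le l)&\le\sum_{i\le l}\pr_y^h(\tau\ge i)\,\pr_0^h(S_{l+K-i}>0)\\
&\le C\,\oP(\sqrt{2J})\sum_{k\ge K}\pr(S_k^*>0).
\end{align*}
Subtract this from $\pr_y^h(S_{l+K}>0)$ and let $K\to\infty$.
\end{proof}

\section{Proofs of tail asymptotics}
\subsection{Proof of Theorem \ref{T1}}
We drop the index $x$ from $J_x$ and $Q_x$, and denote the integral in the theorem by $\Pi$. Clearly $\Pi\ge\oF(N)/2$. Put
$$
h=\sqrt N,\quad\ell=\frac{g(N/2)}{N/2},\quad\delta=\frac{(\log N)^{2/3}}{\sqrt N},\quad\theta_1=\ell+\delta,\quad\bt=\ell+2\delta.
$$
For $1\le t\le h$ we have $\ell t\le g(t)$ and $2\delta t\le C+\frac14\log t$. Hence $e^{\bt t}\oF(t)\le Ct^{-15/4}$ in this range. Summation over unit intervals gives \eqref{D}.

\emph{Step 1: the function $J$.} For $\theta\in[0,\bt]$ define $y(\theta)$ by $x=y(\theta)^{p+1}\psi'(\kappa(\theta))$. At the point $y(\theta)$ the supremum in \eqref{J} is attained at $u=\kappa(\theta)$. By \eqref{deriv} and \eqref{ident}, uniformly in $\theta$,
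\begin{equation}
\label{Jprop}
y(\theta)\sim N,\qquad y'(\theta)\sim-v,\qquad J'(y(\theta))=-\theta,\qquad J''(y(\theta))\sim1/v.
\end{equation}
Since $0\le\kappa'(0)-\mu=O(h^{-3})$, the point $N':=y(0)$ satisfies $0\le N'-N=O(N^{-1/2})$. The function $J$ is convex on $(0,\infty)$ and vanishes on $[N',\infty)$.

Call a quantity \emph{negligible} if it is $O(N^{-k}\Pi)$ for every $k$. Put $y_1=y(\theta_1)$ and $y_2=y(\ell)$. Because $g(y)/y$ is non-increasing,
\begin{equation}
\label{glip}
g(y')-g(y)\le\ell(y'-y),\qquad N/2\le y\le y'.
\end{equation}
Together with \eqref{Jprop} this gives
$$
J(y_1)+g(y_1)-J(y_2)-g(y_2)\ge cN\delta^2=c(\log N)^{4/3}.
$$
On the other hand, $\Pi\ge cQ(y_2)\oF(y_2)\ge cN^{-5}e^{-J(y_2)-g(y_2)}$. Therefore $e^{-J(y_1)-g(y_1)}$ is negligible.

On $[1,y_1]$ the function $\theta_1y-g(y)$ is maximal at $y_1$. This follows from \eqref{glip} for $y\ge N/2$, and from $g(y)\ge\ell y$ for $y\le N/2$. Splitting into unit intervals, we conclude that
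\begin{equation}
\label{negl}
e^{-J(y_1)-\theta_1y_1}\quad\text{and}\quad\int_{(0,y_1]}e^{-J(y_1)-\theta_1(y_1-y)}F(dy)\quad\text{are negligible}.
\end{equation}

\emph{Step 2: the descent.} Let $z,a\ge0$ be bounded. By convexity of $J$ and by Lemma \ref{L:cheb} with $y_0=y_1$ and $d=0$,
\begin{equation}
\label{low}
Q(y)+\pr^h_{y+z}(A>x-a)\le C\sqrt N\,e^{-J(y_1)-\theta_1(y_1-y)},\qquad0<y\le y_1.
\end{equation}
So the heights $y\le y_1$ are negligible in all the integrals below.

For $y\in[y_1,N']$ put $m=y+\delta N$ and let $u\le\kappa(\theta_1)$ be the maximiser in \eqref{J}. Then $u(m/y)^p\le\kappa(\theta_1)+o(\delta)$, so Proposition \ref{P:descent} applies. Lemma \ref{L:cheb} with $y_0=y$ gives
\begin{equation}
\label{cap}
\pr_y^h(A>x-a,\ M>m)\le C\delta^{-1}e^{-J(y)-N\delta^2}=O(N^{-k}Q(y))\quad\text{for every }k.
\end{equation}
For $y\ge N$ we use the last claim of Proposition \ref{P:descent}, the tightness of $M-y$, and monotonicity in $y$. Finally, $Q(y+z)\sim Q(y)$ by \eqref{Jprop}. Altogether $\pr_{y+z}^h(A>x-a)\sim Q(y)$ uniformly in $y\ge y_1$. Let $F_h$ be the restriction of $F$ to $(h,\infty)$. We have shown that
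\begin{equation}
\label{main}
\int\pr^h_{y+z}(A>x-a)F_h(dy)\sim\Pi\quad\text{uniformly in bounded }z,a\ge0.
\end{equation}

We need a weighted version of this relation. Put $n=\lceil N^{7/5}\rceil$. For a walk started at $y$ let $T=T_{y-1}$ and
$$
\xi_K:=(T\wedge n)\,\ind\Big\{T>K\text{ or }\max_{k<T}S_k>y+K\Big\}.
$$
We claim that, with $\varepsilon_0<\infty$ and $\varepsilon_K\to0$ as $K\to\infty$,
\begin{equation}
\label{ui}
\int\e_y^h[\xi_K;A>x]F_h(dy)\le(\varepsilon_K+o(1))\Pi.
\end{equation}
Let $y\in[y_1,N]$. By \eqref{cap} we may replace $A$ by $A^m$. After the time $T$, the functional is stochastically smaller than that of a new walk started at $y$. Using \eqref{des.2}, \eqref{change} and H\"older's inequality, we get
\begin{align*}
\e_y^h[\xi_K;A^m>x]&\le CQ(y)\,\e_y^h\big[\xi_Ke^{sA_{y-1}^m}\big]\\
&\le CQ(y)\big(\e(T^*)^2\big)^{1/2}\,\pr(T^*>K\text{ or }M^*>K)^{1/4}.
\end{align*}
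For $y>N$ the same bound is immediate, because $Q(y)\ge1/2$. For $y<y_1$ we use $\xi_K\le n$ and \eqref{low}. This proves \eqref{ui}.

\emph{Step 3: convolutions.} Put $B(y)=y^{-4}e^{-g(y)}$. The function $g$ is subadditive. Hence, for $y\ge h$ and $y',y''\ge1$ with $y'+y''\ge y-1$,
$$
B(y')B(y'')\le CB(y)(y'\wedge y'')^{-4}.
$$
Covering $(h,y]$ by unit intervals, we obtain for $y\ge h$
\begin{align*}
\int B\big((y-w)\vee h\big)F_h(dw)&\le C\sum_{0\le k\le y-h}B(h+k)B\big((y-h-k-1)\vee h\big)+CB(y)B(h)\\
&\le Ch^{-3}B(y).
\end{align*}
By induction,
\begin{equation}
\label{conv}
F_h^{*j}(y,\infty)\le C(Ch^{-3})^{j-1}F_h(y,\infty)\quad\text{for all $y$ and }j\ge1.
\end{equation}
Note that $nh^{-3}\to0$.

Call an increment \emph{big} if it exceeds $h$. On $\{\tau>n\}$, either the big increments among the first $n$ add up to more than $\mu n/2$, or the remaining ones add up to more than $-\mu n/2$. We bound the first event by \eqref{conv}, and the second by the exponential Chebyshev inequality with the parameter $\bt$. This gives
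\begin{equation}
\label{tau}
\pr(\tau>n)\le Cn\oF(\mu n/2)+e^{-\mu\bt n/4}=o(\oF(N))=o(\Pi).
\end{equation}

\emph{Step 4: the lower bound.} Decompose according to the time $k+1$ of the first big increment. After this time the walk stochastically dominates the truncated walk. Therefore, for fixed $K$,
$$
\pr(A>x)\ge\sum_{k<K}\pr\Big(\tau>k,\ \max_{i\le k}X_i\le h\Big)\int\pr_y^h(A>x)F_h(dy).
$$
By \eqref{main}, letting $K\to\infty$, we get $\liminf\pr(A>x)/\Pi\ge\e\tau$.

\emph{Step 5: the upper bound.} By \eqref{tau} we may assume that $\tau\le n$. Excursions without big increments contribute at most $\pr_1^h(A>x)$. This is negligible by \eqref{low} and \eqref{negl}.

Suppose that the big increments of the excursion occur at the times $k_1<\ldots<k_j$ and have the sizes $w_1,\ldots,w_j$. Replace each of them by an independent step with the law $F(\cdot\mid0\le X\le h)$, and start the walk at $y=w_1+\ldots+w_j$. After the time $\tau$, continue with truncated steps. The new path lies above the old one up to $\tau$, so its functional exceeds $x$. It also satisfies $T\ge k_1$. For given times and sizes, the law of the new paths is bounded by $C^j\pr_y^h$. Summing over the times, we see that excursions with exactly $j$ big increments contribute at most
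$$
C^jn^{j-1}\int\e_y^h[T\wedge n;A>x]\,F_h^{*j}(dy).
$$
The integrand is non-decreasing in $y$. By \eqref{conv} and by \eqref{ui} with $K=0$, the sum over $j\ge2$ is at most $C\sum_{j\ge2}(Cnh^{-3})^{j-1}\Pi=o(\Pi)$.

Now let $j=1$. If $k_1>K$ or $\max_{k<k_1}S_k>K$, then the new path satisfies $\xi_K=T\wedge n$. By \eqref{ui}, such excursions contribute at most $C(\varepsilon_K+o(1))\Pi$. The remaining ones contribute at most
$$
\sum_{k<K}\pr(\tau>k)\sup_{0\le z\le K}\int\pr^h_{y+z}(A>x-K^{p+1})F_h(dy)\le(\e\tau+o(1))\Pi,
$$
by \eqref{main}. Letting $K\to\infty$ completes the proof. \qed

\subsection{Proof of Corollary \ref{C2}}
Move the junction point and the centring in the definition of $Q$ from $N$ to $N'$. This changes $Q$ by a factor $1+o(1)$ and makes it continuous. Put $\widetilde J=J$ on $[y_1,N']$ and $\widetilde J(y)=(y-N')^2/2v$ for $y>N'$. By \eqref{Jprop}, $Q'\sim(2\pi v)^{-1/2}e^{-\widetilde J}$ uniformly on $[y_1,\infty)$. Integration by parts and Step 1 give
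$$
\Pi\sim\frac1{\sqrt{2\pi v}}\int_{y_1}^{2N}e^{-G(y)-\widetilde J(y)}dy.
$$
The second derivative of $G+\widetilde J$ is $(1+o(1))/v$ on this interval. Its minimum is attained in $[y_1,N']$. By Step 1, its value at $y_1$ exceeds the minimum by an amount that tends to infinity. Laplace's method therefore gives $\Pi\sim\exp\{-\min(G+\widetilde J)\}$. The points outside $[y_1,N']$ do not affect the supremum in \eqref{sup}, by Step 1 and the monotonicity of $\oF$. This proves \eqref{sup}.

In the Weibull case $\bt t\le\alpha t^\beta/2$ for $1\le t\le h$. Hence each derivative of $\kappa$ is bounded on $[0,\bt]$. The derivatives of $-\kappa$ at zero differ from the cumulants of $X$ by less than any power of $1/N$. Put $y=N\eta$ and $\epsilon=\alpha N^{\beta-1}$. Then
$$
\min(G+J)=N\min_\eta\big\{\epsilon\eta^\beta+N^{-1}J(N\eta)\big\}.
$$
The function $N^{-1}J(N\eta)$ depends on $N$ only through $\kappa$, and its second derivative is asymptotic to $N/v=(2p+1)\mu/\sigma^2$. By the implicit function theorem, the minimum over $\eta$ is a smooth function of $\epsilon$ with bounded derivatives. Its Taylor expansion begins with $\epsilon-c_2\epsilon^2$. The terms $N\epsilon^j$ with $j>1/(1-\beta)$ tend to zero, and \eqref{weibull} follows. \qed

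\subsection{Proof of Theorem \ref{T3}}
We now regard $\Pi_p(N)$, $Q_p$ and $J_p$ as indexed by $p$ and $N$. By Theorem \ref{T1}, relation \eqref{KP} means $\Pi_p(N)\sim\Pi_0(N)$, and \eqref{one-jump} means $\Pi_p(N)\sim\oF(N)$. Let $Z_p$ be a centred normal variable with variance $\sigma^2/((2p+1)\mu)$. By \eqref{Jprop},
\begin{equation}
\label{gauss}
Q_p(N+t\sqrt N)\to\pr(Z_p\le t),\qquad J_p(N-t\sqrt N)\sim\frac{t^2}{2\e Z_p^2}.
\end{equation}
The second relation is uniform in $t\ge1$ with $N-t\sqrt N\ge y_1$.

Assume \eqref{sqrt}. Then $\oF(N+t\sqrt N)\sim\oF(N)$ for every fixed $t$, and $\oF(N-t\sqrt N)\le Ce^t\oF(N)$ for $0\le t\le\sqrt N/2$. By \eqref{gauss} and dominated convergence, $\Pi_p(N)\sim\oF(N)$ for all $p\ge0$. So \eqref{KP} and \eqref{one-jump} hold.

For the converse take any sequence $N_k\to\infty$. The monotone functions
$$
t\mapsto\oF(N_k+t\sqrt{N_k})/\Pi_p(N_k)
$$
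are bounded at every point, by \eqref{gauss}. Along a subsequence they converge to a finite monotone function $\phi\ge0$ at its continuity points. It suffices to show that $\phi$ is a positive constant.

Let $N=N_k+t\sqrt{N_k}$, let $p'\in\{0,p\}$, and let $t-K$ be a continuity point of $\phi$. By \eqref{gauss},
\begin{equation}
\label{limit}
\frac1{\Pi_p(N_k)}\int_{y>N-K\sqrt N}Q_{p'}(y)F(dy)\to\e\phi\big(t+Z_{p'}\vee(-K)\big).
\end{equation}
We use the following observation. If a monotone function $f\ge0$ satisfies $f(t)\ge\e f(t+Z)$ for almost all $t$, where $Z$ is centred, normal and non-degenerate, then $f$ is constant. Indeed, along the Gaussian random walk $f$ is a non-negative supermartingale and so converges, while the walk oscillates between $-\infty$ and $\infty$.

Assume \eqref{one-jump}. Then \eqref{limit} gives $\phi(t)\ge\e\phi(t+Z_p)$ almost everywhere, and $\phi\ge1$ on $(-\infty,0)$. So $\phi$ is a positive constant.

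Assume \eqref{KP}. Since $\e Z_p^2<\e Z_0^2$, the point $y_1$ defined for $p$ lies to the right of the one defined for $0$. By \eqref{gauss}, $Q_p\le e^{-cK^2}Q_0$ on $[y_1,N-K\sqrt N]$. The contribution of this interval to $\Pi_p(N)$ is therefore at most $e^{-cK^2}\Pi_0(N)\sim e^{-cK^2}\Pi_p(N)$. Letting $K\to\infty$ in \eqref{limit}, we get
$$
\Pi_p(N)/\Pi_p(N_k)\to f(t):=\e\phi(t+Z_p)<\infty,\qquad f(0)=1.
$$
Now \eqref{limit} with $p'=0$ gives $f(t)\ge\e\phi(t+Z_0)=\e f(t+Z)$, where $\e Z^2=\e Z_0^2-\e Z_p^2>0$. So $f\equiv1$. As $\phi$ is monotone, $\phi\equiv1$. \qed

\subsection{Proof of Theorem \ref{T4}}
In this subsection $h=\infty$, so $\kappa=-\log\varphi$. This function is strictly concave, is positive on $(0,\lambda)$ and vanishes at both ends. We write $U(y,b):=\pr_y(A>b)$ and $L:=x^{1/(p+1)}$.

\emph{Step 1: the action.} Put
$$
w(\theta):=\int_0^\theta\kappa(t)^{1/p}dt,\qquad\Theta(\theta):=\frac{w(\theta)}{p\,\kappa(\theta)^{1+1/p}}.
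$$
By concavity, $(1+1/p)w\kappa'<\kappa^{1+1/p}$ on $(0,\lambda)$, which means that $\Theta'>0$. So $\Theta$ increases from $1/((p+1)\mu)$ to $\infty$.

For $b>0$ define $\theta=\theta(y,b)$ as follows. It equals $\lambda$ if $y\le0$. It equals $0$ if $y>0$ and $y^{p+1}\ge(p+1)\mu b$. Otherwise it solves $\Theta(\theta)=b/y^{p+1}$. Put
$$
s(y,b):=\Big(\frac{w(\theta)}{pb}\Big)^{p/(p+1)},\qquad V(y,b):=(p+1)sb-\theta y.
$$
Where $0<\theta<\lambda$, these functions are smooth, and $V$ is the stationary value of $sb-\theta y+s^{-1/p}w(\theta)$ in the variables $(\theta,s)$. As $\theta$ and $s$ are continuous everywhere, $V$ is continuously differentiable and
\begin{equation}
\label{HJ}
V_y=-\theta,\qquad V_b=s,\qquad\kappa(\theta)=sy^p\quad(y\ge0).
\end{equation}
We shall use four further properties.
\begin{itemize}
\item $V(Ly,L^{p+1}b)=LV(y,b)$ and $V(0,x)=\Lambda(x)$.
\item $\theta$ is non-increasing in $y$.
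\item Near $y=0$, the functions $\theta$ and $s$ are locally Lipschitz in $((y^+)^p,b)$. Indeed, $\Theta^{-p/(p+1)}$ is $C^1$ up to $\lambda$ and has a non-zero derivative there.
\item If $\theta>0$ is small and $u=\kappa(\theta)$, then $\psi(u)=\theta-w(\theta)u^{-1/p}$, by integration by parts. Hence $b=y^{p+1}\psi'(u)$ and $V=y(u\psi'(u)-\psi(u))$.
\end{itemize}

Apply Proposition \ref{P:descent} and Lemma \ref{L:cheb} with $m=2y$ and $\bt=2^{p+1}\theta$. They show that for each $\epsilon>0$ and all sufficiently small $\theta_0>0$,
\begin{equation}
\label{end}
\limsup_{y\to\infty}\ \sup_{b:\ \theta_0/2\le\theta(y,b)\le2\theta_0}\big|\sqrt{4\pi V(y,b)}\,e^{V(y,b)}U(y,b)-1\big|\le\epsilon.
\end{equation}

\emph{Step 2: a rough bound.} Let $B_k:=B_0-\sum_{i<k}S_i^p$ be the amount still to be collected, and put
$$
\rho(y,b):=\log\e\exp\{V(y,b)-V(y+X,b-y^p)\}.
$$
Fix $\varepsilon>0$ and consider the region $0\le y\le CL$, $\varepsilon L^{p+1}\le b\le L^{p+1}$, with $C^{p+1}=(p+1)\mu$. There the exponent is bounded by a constant plus $\lambda X^+$. For fixed $X$ it equals $\theta X+\kappa(\theta)+o(1)$, by \eqref{HJ}. So $\rho\to0$ uniformly in the region.

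Stop the martingale $\exp\{-V(S_k,B_k)-\sum_{i<k}\rho(S_i,B_i)\}$ at the first of the exit time from this region, the time $\tau$, and the time $KL$. On $\{A>B_0,\ \tau\le KL\}$ the stopped value of $V$ is at most $V(0,\varepsilon L^{p+1})=\varepsilon^{1/(p+1)}\Lambda(1)L$. Moreover, $\pr_y(\tau>k)\le e^{\lambda y/2}\varphi(\lambda/2)^k$. Taking $K$ large and $\varepsilon$ small, we obtain
\begin{equation}
\label{rough}
U(y,b)\le e^{-V(y,b)+o(L)}\quad\text{uniformly in }y>0,\ 0<b\le L^{p+1}.
\end{equation}

\emph{Step 3: the optimal path.} Consider the system
\begin{equation}
\label{ode}
\dot y=-\kappa'(\theta(y,b)),\qquad\dot b=-y^p,\qquad(y(0),b(0))=(0,1).
\end{equation}
Differentiating the last identity in \eqref{HJ} with respect to $b$, and using $s_y=-\theta_b$, we find that $\dot s=0$. Every solution enters $\{y>0\}$ at once and then follows the curve $s=s(0,1)$. So the solution is unique. Along it $\dot\theta=-spy^{p-1}$, and $\theta$ reaches any given $\theta_0\in(0,\lambda)$ at a finite time $t_0$.

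Put $D:=y^{p+1}-(p+1)b\kappa'(\theta)$. This quantity is positive because $\Theta'>0$. By homogeneity $y\theta_y+(p+1)b\theta_b=0$, and therefore $\dot\theta=\theta_yD/((p+1)b)$. It follows that
$$
\dot D=-(p+1)b\kappa''(\theta)\dot\theta=-\kappa''(\theta)\theta_yD.
$$
Under the tilt $e^{\theta X}$ a step has the mean $\dot y$ and the variance $-\kappa''(\theta)$. Let $\varrho$ be the tilted mean of the second order term $\frac12(\theta_yX^2-2\theta_bXy^p-s_by^{2p})$ in the Taylor expansion of $V(y,b)-V(y+X,b-y^p)$. Along the solution,
$$
2\varrho=-\kappa''\theta_y+\dot y\,\dot\theta+y^p\dot s=\frac d{dt}\big(\log D-\kappa(\theta)\big).
$$
Hence
\begin{equation}
\label{transport}
\exp\Big\{\int_0^{t_0}\varrho\,dt\Big\}=\Big(\frac{D(t_0)}{(p+1)\varphi'(\lambda)}\Big)^{1/2}e^{-\kappa(\theta_0)/2}.
\end{equation}

\emph{Step 4: change of measure.} Start from $(S_0,B_0)=(0,x)$. Let $\widehat\pr$ be the law under which the step from $(y,b)$ has the density
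$$
\exp\{V(y,b)-V(y+X,b-y^p)-\rho(y,b)\}
$$
with respect to $F$. Put $n=\lfloor t_0L\rfloor$ and fix a small $\eta>0$. Let $\nu$ be the first time $k$ at which $(S_k/L,B_k/L^{p+1})$ is further than $\eta$ from the solution of \eqref{ode} at the time $k/L$. With $\zeta=n\wedge\nu$, the Markov property gives
\begin{equation}
\label{doob}
e^{\Lambda(x)}\pr(A>x)=\widehat\e\Big[\exp\Big\{\sum_{k<\zeta}\rho(S_k,B_k)\Big\}(e^VU)(S_\zeta,B_\zeta);\ \tau>\zeta\Big].
\end{equation}

Before $\zeta\wedge\tau$, the density of a step is at most $Ce^{\lambda X}$ for $X>0$ and at most $Ce^{\theta_0X/3}$ for $X<0$. So the steps have uniformly bounded exponential moments. Their means are $-\kappa'(\theta)+o(1)$. Hence, for any fixed $\eta'>0$, the martingale part of the stopped path stays below $\eta'L$ in absolute value outside an event of probability $e^{-cL}$. By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{ode}, it follows that $\widehat\pr(\nu\le n,\ \tau>\nu)\le e^{-cL}$. In view of \eqref{rough} and $\rho\to0$, this event contributes at most $e^{-cL+o(L)}$ to \eqref{doob}.

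It remains to evaluate the sum in \eqref{doob} on $\{\nu>n,\ \tau>n\}$. By the bounds on the density, steps with $|X|>\sqrt L$ change $\rho$ by an exponentially small amount. Fix a small $\varepsilon>0$ and take $\eta$ much smaller than $\varepsilon$. For $k\ge\varepsilon L$, Taylor's formula gives
$$
\rho(S_k,B_k)=L^{-1}\varrho(S_k/L,B_k/L^{p+1})+o(L^{-1}).
$$
So this part of the sum differs from $\int_\varepsilon^{t_0}\varrho\,dt$ by an amount that vanishes as $L\to\infty$ and then $\eta\to0$.

For $k<\varepsilon L$, the Lipschitz property from Step 1 gives $|\rho(S_k,B_k)|\le CL^{-r}(1+S_k)^{r-1}$, where $r=p\wedge1$. During this period the means of the steps are close to $\varphi'(\lambda)>0$. Therefore
$$
Y:=\max_{k\le\varepsilon L\wedge\nu\wedge\tau}\big(k\varphi'(\lambda)/2-S_k\big)
$$
has an exponentially decaying tail, uniformly in $L$. This part of the sum is at most $C\varepsilon^r+CL^{-r}(1+Y)$ in absolute value, and $\widehat\e e^{CY/L^r}\to1$.

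The tail bound for $Y$ also shows that $\widehat\pr(K<\tau\le\zeta)\le Ce^{-cK}+o(1)$. The law of the first $K$ steps converges in total variation to that of the walk tilted by $e^{\lambda X}$. This walk stays positive forever with probability $1-\e e^{\lambda S_\tau}$. Hence
$$
\widehat\pr(\nu>n,\ \tau>n)\to1-\e e^{\lambda S_\tau}.
$$

We now combine \eqref{end}, \eqref{transport} and \eqref{doob}, and let $\eta\to0$ and $\varepsilon\to0$. All limit points of $\sqrt L\,e^{\Lambda(x)}\pr(A>x)$ lie within a factor $1\pm\epsilon$ of
$$
\big(1-\e e^{\lambda S_\tau}\big)\,e^{-\kappa(\theta_0)/2}\Big(\frac{D(t_0)}{4\pi(p+1)\varphi'(\lambda)V(y(t_0),b(t_0))}\Big)^{1/2}.
$$
Finally let $\theta_0\to0$ and put $u=\kappa(\theta_0)$. By \eqref{ident}, $\vartheta'=(p+1)\psi'+pu\psi''$. So at the time $t_0$,
$$
D=p\,\kappa'(\theta_0)\,y^{p+1}u\psi''(u)\quad\text{and}\quad V\sim yu^2\psi''(u)/2.
$$
Thus $D/V\to2p\mu/s$, where $s=s(0,1)$. Since $(p+1)sL=\Lambda(x)$, the theorem follows. \qed

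\subsection{Regularly varying tails}
\label{ss:rv}
Here we assume only that $\e X=-\mu$ and that $\oF$ is regularly varying with an index smaller than $-1$. Then $\pr(\tau>t)\sim\e\tau\,\oF(\mu t)$, by Doney \cite{Doney89}. Fix $\varepsilon>0$ and consider the event
$$
E:=\big\{S_l-S_k\ge-\mu(l-k)-\varepsilon N\ \text{ for all }k<l\le N/\mu\big\}.
$$
By the law of large numbers, $\pr(E)\to1$. On $E\cap\{\tau\le N/\mu\}$ we have $S_k\le\mu(\tau-k)+\varepsilon N$ for $k<\tau$. Hence, for $p>0$, $A\le(\mu\tau+\varepsilon N)^{p+1}/((p+1)\mu)$ on this event.

The events $E$ and $\{A>x\}$ are both increasing in the increments. Harris's inequality therefore gives
$$
\pr(A>x)\,\pr(E)\le\pr(A>x,\ E)\le\pr\big(\mu\tau>(1-\varepsilon)N\big).
$$
Conversely, consider an increment larger than $(1+\varepsilon)N$ among the first $K$ steps of the excursion. By the law of large numbers it leads to $A>x$ with probability tending to one. Letting $K\to\infty$ and $\varepsilon\to0$, we obtain \eqref{KP} and \eqref{one-jump}.

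\end{document}
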